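# Short proofs of the Laurent–Léautaud theorems on uniform observability in the vanishing viscosity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Léautaud proved two main results on gradient flows with small viscosity. The time needed for uniform observability can exceed the geometric control time by an arbitrary factor. For positive solutions, it equals the observability time of the inviscid equation. We give each result a self-contained proof of about one page. The first uses a weighted energy identity and Jensen's inequality. The second uses one application of the maximum principle, and it works for non-gradient fields, a case they left open. We also recover their quantitative lower bounds on the cost.

## 1. Introduction

### 1.1. Statements

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. Let $X$ be a vector field with flow $\phi_t$, and let $q\in L^\infty(M;\mathbb R)$. Consider

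$$u_t=Xu+qu+\varepsilon\Delta u,\qquad u(0)=u_0\in L^2(M).\tag{1}$$

Write $\|\cdot\|$ for the $L^2(M)$ norm. For $\omega\subset M$, let $\mathcal C(T,\varepsilon)\in[0,\infty]$ be the best constant in

$$\|u(T)\|^2\le \mathcal C(T,\varepsilon)^2\int_0^T\!\!\int_\omega|u|^2 .$$

It is the same for real and complex data. Let $\mathcal C^+(T,\varepsilon)$ be the best constant for data $u_0\ge0$. Define

$$T_{\rm unif}=\inf\{T:\limsup_{\varepsilon\to0}\mathcal C(T,\varepsilon)<\infty\},\qquad T_0=\inf\{T:\mathcal C(T,0)<\infty\},$$

and define $T^+_{\rm unif}$ like $T_{\rm unif}$, using $\mathcal C^+$.

The geometric control condition (GCC) holds in time $T$ if for every $x$ there is $t\in(0,T)$ with $\phi_{-t}x\in\omega$. The infimum of these times is $T_{GCC}(\omega)$.

**Theorem A** ([LL1, Theorem 1.2]).

1. *On the round sphere, for every $\Lambda>0$ there are a smooth $f$ and an open $\omega$ such that $X=\nabla f$ satisfies GCC and $T_{\rm unif}\ge\Lambda\,T_{GCC}(\omega)>0$.*
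2. *On the two-torus there are fixed $f,X,\omega$ satisfying GCC with the following property. For every $\Lambda>0$ there is a metric $g$ with $X=\nabla_gf$ and $T_{\rm unif}\ge\Lambda\,T_{GCC}(\omega)>0$.*

As in the examples of [LL1], $q$ may be any bounded rotation-invariant function.

**Theorem B** (extending [LL1, Theorem 1.3]). *Let $X$ be any $C^2$ vector field, $\omega$ any measurable set and $T>0$. Put*

$$m_T(x)=\int_0^T\mathbf 1_\omega(\phi_{-t}x)\,dt .$$

*The following are equivalent:*

- (i) $\operatorname{ess\,inf} m_T>0$;
- (ii) $\mathcal C(T,0)<\infty$;
- (iii) $\sup_{0<\varepsilon\le1}\mathcal C^+(T,\varepsilon)<\infty$;
- (iv) $\liminf_{\varepsilon\to0}\mathcal C^+(T,\varepsilon)<\infty$.

*Hence $T^+_{\rm unif}=T_0$. If $\omega$ is open, then*

$$T_{GCC}(\overline\omega)\le T^+_{\rm unif}\le T_{GCC}(\omega).\tag{2}$$

*If in addition every orbit spends zero time in $\partial\omega$, then $T^+_{\rm unif}=T_{GCC}(\omega)$.*

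**A correction.** Theorem 1.3 of [LL1] states that $T^+_{\rm unif}=T_{GCC}(\omega)$ for $X=\nabla f$, $f\in C^3$, and every open $\omega$ satisfying GCC. The argument there gives (2), because its lower bound (Proposition 1.12) assumes that GCC fails for $\overline\omega$.

The equality does need a proviso. Let $n\ge2$, and let $\omega$ be the complement of a closed arc, of duration $\ell>0$, of a nonconstant gradient orbit. Then $T_{GCC}(\omega)=\ell$, but $\omega$ has full measure, so $T^+_{\rm unif}=0$. Theorem B determines $T^+_{\rm unif}$ for every $\omega$, so it gives the stated equality in all cases where that equality is true.

### 1.2. Previous work

The problem goes back to Coron and Guerrero [CG]. Guerrero and Lebeau [GL] proved that GCC implies $T_{\rm unif}<\infty$. To my knowledge, the only previous proofs of the two theorems are those of [LL1].

- Theorem A is deduced there from a quantitative bound on surfaces of revolution. That bound uses eigenfunctions obtained from quasimodes, Agmon estimates valid up to the poles (adapted from [LL2]), and lower bounds on eigenfunctions by Allibert's method.
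- The theorem on positive solutions uses the Li–Yau semiclassical heat kernel asymptotics [LY, Theorem 6.1], in a uniform version extracted from their proof. It also needs a study of the associated action, an $L^1$ observability estimate with loss $e^{\delta/\varepsilon}$, and a smoothing estimate. The exponential dissipation estimate of [GL] then absorbs the loss.

Later work gives sharper results on an interval. Laurent and Léautaud [LL3] treat a single potential well by finer spectral analysis. Koike and Laheurte [KL] determine the exact times for constant speed using model spaces.

### 1.3. What is new, and what is borrowed

The proof of Theorem A (Section 2) uses no eigenfunctions. We test observability on the solution starting from a fixed bump multiplied by $e^{ik\theta}$.

The proof of Theorem B (Section 3) uses no kernel asymptotics, and there is no exponential loss to absorb. We show that a positive solution, multiplied by $t^{2n}e^{Kt}$, is nondecreasing along trajectories, with $K$ independent of $\varepsilon$. The extension to non-gradient fields answers a question in [LL1, §1.4]. The treatment of measurable sets and the exact criterion at each time $T$ also appear to be new.

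Section 4, which is not needed for Theorems A and B, reproves the quantitative Theorems 1.5 and 1.8 of [LL1]. We do not reprove the exponential rate in their Proposition 1.12.

The examples in Theorem A and the scaling $\varepsilon=c/k$ come from [LL1], and the conjugation is Witten's [W]. Lemma 1(a) is the Davies–Gaffney argument [D], and Lemma 1(b) is a standard convexity bound. Miller [Mi] used localized data to bound control costs from below.

Lemma 3 is the Li–Yau computation [LY], arranged to be uniform in $\varepsilon$. Related estimates are known for evolving metrics [S] and for equations with drift [Le]. Li–Yau inequalities were applied to observability of the heat equation in [LL2], and [LL1, §5.1] suggests, without carrying it out, that a Harnack approach could work here. Lemma 4 uses Nash's device of averaging the logarithm of a solution [N].

All these lemmas are proved below. We take for granted only the spectral theorem, Bochner's formula, and textbook linear elliptic and parabolic theory.

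## 2. Proof of Theorem A

Let $M$ be a compact surface of revolution, with $g=ds^2+R(s)^2d\theta^2$ away from its poles. For later use we allow a boundary, with Dirichlet conditions. Let $f=f(s)\in W^{2,\infty}(M)$, $q=q(s)$ and $X=\nabla f$.

The substitution $w=e^{f/2\varepsilon}u$ turns (1) into

$$\varepsilon w_t+Pw=0,\qquad P=-\varepsilon^2\Delta+\tfrac14|\nabla f|^2+\varepsilon p,\qquad p=\tfrac12\Delta f-q.$$

The operator $P$ is self-adjoint and commutes with rotations. The evolution therefore preserves functions of *mode $k$*, that is, functions $z=e^{ik\theta}v(s)$. Fix $c>0$ and take $\varepsilon=c/k$ with $k\to\infty$. For $z$ of mode $k$,

$$\varepsilon^2|\nabla z|^2+\tfrac14|\nabla f|^2|z|^2=\varepsilon^2|v'|^2+V|v|^2,\qquad V=\frac{c^2}{R^2}+\frac{f'^2}{4}.\tag{3}$$

Call a real function $\Phi=\Phi(s)$ *admissible* if it is Lipschitz on $M$ and $|\nabla\Phi|^2\le V$ almost everywhere.

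**Lemma 1.** *Let $w_0\in L^2$ have mode $k$, and let $w(t)=e^{-tP/\varepsilon}w_0$.*

(a) *If $\Phi$ is admissible, then $\|e^{\Phi/\varepsilon}w(t)\|\le e^{t\|p\|_\infty}\|e^{\Phi/\varepsilon}w_0\|$.*

(b) *If $w_0\in D(P)$ and $\|w_0\|=1$, then $\langle w(T),w_0\rangle\ge e^{-T\langle Pw_0,w_0\rangle/\varepsilon}$.*

*Proof.* (a) The function $z=e^{\Phi/\varepsilon}w$ has mode $k$. Integration by parts and (3) give

$$\begin{aligned}
\frac\varepsilon2\frac d{dt}\|z\|^2&=-\operatorname{Re}\langle Pw,e^{2\Phi/\varepsilon}w\rangle\\
&=-\int_M\Big(\varepsilon^2|\nabla z|^2+\big(\tfrac14|\nabla f|^2-|\nabla\Phi|^2+\varepsilon p\big)|z|^2\Big)\le\varepsilon\|p\|_\infty\|z\|^2 .
\end{aligned}$$

(b) Apply Jensen's inequality to $\lambda\mapsto e^{-T\lambda/\varepsilon}$ and the spectral measure of $w_0$. ∎

**Proposition 2.** *If $\Phi$ is admissible and $s_0$ is not a pole, then, along $\varepsilon=c/k$,*

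$$\liminf\varepsilon\log\mathcal C(T,\varepsilon)\ge D-TV(s_0),\qquad D=\inf_\omega\Big(\Phi+\frac f2\Big)-\Big(\Phi+\frac f2\Big)(s_0).$$

*In particular, $T_{\rm unif}\ge D/V(s_0)$.*

*Proof.* Fix $\eta>0$. Take $w_0=e^{ik\theta}\chi(s)$ of norm one, with $\chi$ smooth and independent of $k$. Choose its support away from the poles and the boundary, in the set where $\Phi$, $f$ and $V$ are within $\eta$ of their values at $s_0$.

Since $u=e^{-(\Phi+f/2)/\varepsilon}e^{\Phi/\varepsilon}w$, Lemma 1(a) gives, for $0\le t\le T$,

$$\varepsilon\log\|u(t)\|_{L^2(\omega)}\le\Phi(s_0)+\eta-\inf_\omega(\Phi+f/2)+O(\varepsilon).\tag{4}$$

By (3), $\langle Pw_0,w_0\rangle\le V(s_0)+\eta+O(\varepsilon)$. By Cauchy–Schwarz, $\langle w(T),w_0\rangle\le e^{(f(s_0)+\eta)/2\varepsilon}\|u(T)\|$. So Lemma 1(b) gives

$$\varepsilon\log\|u(T)\|\ge-f(s_0)/2-TV(s_0)-(T+1)\eta-O(\varepsilon).\tag{5}$$

Insert (4) and (5) in the definition of $\mathcal C$. Let $\varepsilon\to0$, and then $\eta\to0$. ∎

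*Proof of Theorem A.* Take $c=1$. Every Lipschitz $\Phi$ with $|\Phi'|\le1/R$ is then admissible.

*Part 1.* On the sphere, $R(s)=\sin s$ with $0\le s\le\pi$. For $0<\delta<\pi/2$, let $\omega=\{s<\delta\}\cup\{s>\pi-\delta\}$. Choose a smooth $f(s)\ge0$, constant near each pole and equal to $s$ near $[\delta,\pi-\delta]$. There $X=\partial_s$, so $T_{GCC}(\omega)=\pi-2\delta$.

Apply Proposition 2 with $s_0=\pi/2$ and

$$\Phi(s)=\min\{|\log\tan(s/2)|,\ \log\cot(\delta/2)\}.$$

Since $V(s_0)=5/4$, we obtain

$$T_{\rm unif}\ge\frac45\Big(\log\cot\frac\delta2-\frac\pi4\Big),$$

which tends to infinity as $\delta\to0$.

*Part 2.* On the torus, fix a smooth $f(s)$ and an arc $[a,b]$ on which $f'\ne0$. Let $\omega=\{s\notin[a,b]\}$ and $X=f'\partial_s$. For every choice of $R$ we have $X=\nabla_gf$ and $T_{GCC}(\omega)=\int_a^b ds/|f'|$.

Fix $s_0\in(a,b)$. Given $N>0$, choose a smooth periodic $R>0$ with

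$$R(s_0)=1,\qquad\int_a^{s_0}\frac{ds}R\ge N,\qquad\int_{s_0}^b\frac{ds}R\ge N .$$

Let $\Phi(s)=\min\{|\int_{s_0}^s dy/R(y)|,N\}$ on $[a,b]$, and $\Phi=N$ elsewhere. Proposition 2 gives

$$T_{\rm unif}\ge\frac{N-\|f\|_\infty}{1+f'(s_0)^2/4},$$

and $N$ is arbitrary. ∎

## 3. Proof of Theorem B

We may assume $q=0$. Indeed, let $u^0$ be the solution with $q=0$ and the same datum $u_0\ge0$. The comparison principle gives

$$e^{-t\|q\|_\infty}u^0\le u\le e^{t\|q\|_\infty}u^0.$$

For $\varepsilon=0$, the same bounds relate $|u|$ and $|u^0|$ for all data, by the method of characteristics.

Write $\tilde u(t,x)=u(t,\phi_{-t}x)$.

**Lemma 3.** *There is $K$, depending only on $(M,g)$ and a bound for $\|X\|_{C^2}$, such that for $0<\varepsilon\le1$, $u_0\ge0$ and $0<\tau\le t$,*

$$\tau^{2n}e^{K\tau}\,\tilde u(\tau,\cdot)\le t^{2n}e^{Kt}\,\tilde u(t,\cdot)\quad\text{a.e.}$$

*Proof.* It suffices to treat smooth $X$ and smooth $u_0>0$. To see this, approximate $X$ in $C^2$ and $u_0$ in $L^2$, with $\varepsilon$ fixed. The solutions converge in $C([0,t];L^2)$ by the energy estimate, and the flows converge in $C^1$.

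The function $h=\log u$ satisfies $h_t=Xh+\varepsilon\Delta h+\varepsilon|\nabla h|^2$. Put

$$L=\partial_t-X-\varepsilon\Delta-2\varepsilon\nabla h\cdot\nabla,\qquad B=|\nabla^2h|^2+\operatorname{Ric}(\nabla h,\nabla h).$$

Differentiate the equation and use Bochner's formula $\Delta|\nabla h|^2=2\nabla h\cdot\nabla\Delta h+2B$. This gives

$$L\Delta h=2\varepsilon B+[\Delta,X]h,\qquad L|\nabla h|^2=-2\varepsilon B+2\langle\nabla_{\nabla h}X,\nabla h\rangle .$$

The commutator has order two and annihilates constants, so $|[\Delta,X]h|\le C(|\nabla^2h|+|\nabla h|)$. Here and below, $C$ depends only on $(M,g)$ and the bound for $\|X\|_{C^2}$. Set

$$G=\varepsilon|\nabla h|^2,\qquad H=\varepsilon|\nabla^2h|,\qquad F=2\varepsilon\Delta h+G .$$

Since $\varepsilon\le1$, we have $\varepsilon|\nabla h|\le1+G$, and therefore

$$LF=2\varepsilon^2B+2\varepsilon[\Delta,X]h+2\varepsilon\langle\nabla_{\nabla h}X,\nabla h\rangle\ge2H^2-C(1+H+G).$$

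Where $F\le0$, we have $|F|+G=2\varepsilon|\Delta h|\le2\sqrt n\,H$. So, for a suitable $K>0$ independent of $\varepsilon$,

$$LF\ge H^2-\frac{K^2}n\ge\frac{F^2}{4n}-\frac{K^2}n\qquad\text{wherever }F\le0.\tag{6}$$

The function $Q=F+4n/t+2K$ is positive for small $t$. Suppose it vanishes at some point for a first time. At that point $Q_t\le0$, $\nabla Q=0$ and $\Delta Q\ge0$, so $LQ\le0$. But (6) gives

$$LQ\ge\frac{(4n/t+2K)^2}{4n}-\frac{K^2}n-\frac{4n}{t^2}=\frac{4K}t>0 .$$

Hence $Q>0$ everywhere, and

$$h_t-Xh=\tfrac12(F+G)\ge-\frac{2n}t-K .$$

Integrate this along $t\mapsto\phi_{-t}x$. ∎

*Proof of Theorem B.* The constants implicit in $\lesssim$ and $\asymp$ do not depend on $\varepsilon$ or $u$. The Jacobians of $\phi_{\pm t}$ are bounded for $0\le t\le T$, so

$$\|u(t)\|\asymp\|\tilde u(t)\|,\qquad\int_0^T\!\!\int_\omega|u|^2\asymp\int_M\int_0^T\mathbf 1_\omega(\phi_{-t}x)\,|\tilde u(t,x)|^2\,dt\,dx.\tag{7}$$

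*(i) ⇔ (ii).* For $\varepsilon=0$ we have $\tilde u(t)=u_0$. By (7), observability then reads

$$\int_M|u_0|^2\lesssim\int_Mm_T\,|u_0|^2.\tag{8}$$

This follows from (i). Conversely, (8) for indicator functions implies (i).

*(i) ⇒ (iii).* Let $\tau=\frac12\operatorname{ess\,inf}m_T$. Then $\int_\tau^T\mathbf 1_\omega(\phi_{-t}x)\,dt\ge\tau$ for almost every $x$. The energy estimate $\frac d{dt}\|u\|^2\le\|\operatorname{div}X\|_\infty\|u\|^2$, Lemma 3 and (7) give

$$\begin{aligned}
\|u(T)\|^2\lesssim\|\tilde u(\tau)\|^2&\le\frac1\tau\int_M\int_\tau^T\mathbf 1_\omega(\phi_{-t}x)\,\tilde u(\tau,x)^2\,dt\,dx\\
&\lesssim\int_M\int_\tau^T\mathbf 1_\omega(\phi_{-t}x)\,\tilde u(t,x)^2\,dt\,dx\lesssim\int_0^T\!\!\int_\omega u^2 .
\end{aligned}$$

*(iii) ⇒ (iv)* is immediate.

*(iv) ⇒ (i).* Let $u_0\ge0$ be smooth. The inviscid solution $z=u_0\circ\phi_t$ is $C^2$, and

$$(\partial_t-X-\varepsilon\Delta)(u-z)=\varepsilon\Delta z.$$

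By the energy estimate, $u\to z$ in $C([0,T];L^2)$ as $\varepsilon\to0$. Passing to the limit along a sequence on which $\mathcal C^+$ is bounded gives (8). By density, (8) holds for all nonnegative $u_0\in L^2$, and (i) follows.

*Comparison with GCC.* Let $\omega$ be open. By Fatou's lemma, $m_T$ is lower semicontinuous. The analogous function $\overline m_T\ge m_T$ for $\overline\omega$ is upper semicontinuous.

If GCC holds in time $T$, then $m_T>0$ everywhere, and compactness gives (i). If $\overline m_T$ vanishes at a point, then it is arbitrarily small on neighbourhoods of that point, so (i) fails. This happens for every $T<T_{GCC}(\overline\omega)$, which proves (2). If every orbit spends zero time in $\partial\omega$, then $\overline m_T=m_T$, and it happens for every $T<T_{GCC}(\omega)$. ∎

## 4. The quantitative bounds

Now let $M$ be compact and connected, with Dirichlet conditions if it has a boundary. Let $X=\nabla f$, $f\in W^{2,\infty}$ and $q\in L^\infty$. We consider two settings.

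- **General:** $M$ is arbitrary, $V=|\nabla f|^2/4$ and $\varepsilon\to0$.
- **Rotational:** $M$ is a sphere, disk, cylinder or torus of revolution, with $f$, $q$, $V$ and $\varepsilon=c/k$ as in Section 2.

Let $E=\min V$. Let $d_A$ be the distance to $\{V=E\}$ for the degenerate metric $(V-E)g$, and put $W=d_A+f/2$.

**Theorem C** ([LL1, Theorems 1.5 and 1.8]). *Let $\mu=\min_{\{V=E\}}f/2$ in the general setting, and $\mu=\inf_MW$ in the rotational setting. Then*

$$\liminf\varepsilon\log\mathcal C(T,\varepsilon)\ge\inf_\omega W-\mu-ET .$$

*For $\vartheta\in C^\infty(\partial M)$, the same bound, with $\operatorname{supp}\vartheta$ in place of $\omega$, holds for the best constant in*

$$\|u(T)\|_{H^1_0}^2\le\mathcal C^2\int_0^T\|\vartheta\,\varepsilon\partial_\nu u\|^2_{H^{1/2}(\partial M)}\,dt .$$

This is slightly stronger than the statements in [LL1]. There, the general setting has $\max_{\{V=E\}}f/2$ in place of the minimum and requires smooth $f,q$ for boundary observation. The rotational setting assumes that $V$ has a unique minimum.

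### 4.1. The general setting

In Section 2, symmetry served only to produce the term $c^2/R^2$ in $V$. With $V=|\nabla f|^2/4$, the proof of Lemma 1 applies on any $M$, to all data and all Lipschitz $\Phi$ with $|\nabla\Phi|^2\le V$. So does the proof of Proposition 2, with $s_0$ replaced by any $x_0\in M$ and $w_0$ a fixed interior bump near $x_0$.

Take $\Phi=d_A$, and let $x_0$ minimize $f$ on $\{V=E\}$. This gives the bound for $\omega$.

### 4.2. The rotational setting

To obtain $\inf W$, we let the point $s_0$ of Proposition 2 move.

**Lemma 4.** *Let $\Phi$ be admissible. Let $\gamma(t)$, $0\le t\le T$, be a Lipschitz path in the variable $s$ that avoids the poles. Put $A(\gamma)=\int_0^T(\dot\gamma^2/4+V(\gamma))\,dt$. Then*

$$\liminf\varepsilon\log\mathcal C(T,\varepsilon)\ge\inf_\omega\Big(\Phi+\frac f2\Big)-\Phi(\gamma(0))-\frac{f(\gamma(T))}2-A(\gamma).$$

*Proof.* If there is a boundary, contracting $\gamma$ slightly towards an interior point changes the right side arbitrarily little. So we may assume that $\gamma$ avoids the boundary.

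Fix a small $r>0$. Take $w_0=e^{ik\theta}\chi(s)$, where $0\le\chi\le1$ is smooth, equals $1$ for $|s-\gamma(0)|\le r$, and vanishes for $|s-\gamma(0)|\ge2r$. Lemma 1(a) gives (4) with $s_0=\gamma(0)$ and $\eta=O(r)$.

Write $w=e^{ik\theta}v(t,s)$. The function $v$ is continuous, vanishes at the poles and on the boundary, and solves

$$\varepsilon v_t=\varepsilon^2\big(v''+\tfrac{R'}Rv'\big)-(V+\varepsilon p)v .$$

By the strong maximum principle, $v>0$ elsewhere for $t>0$. Thus $S=\varepsilon\log v$ is defined on the tube $|s-\gamma(t)|\le r$. There it vanishes at $t=0$ and satisfies

$$S_t=\varepsilon S''+S'^2+\varepsilon\tfrac{R'}RS'-V-\varepsilon p .$$

Choose a real $\zeta_0\in C_c^\infty(-r,r)$ with $\int\zeta_0^2=1$. Put

$$\zeta(t,s)=\zeta_0(s-\gamma(t)),\qquad b=\dot\gamma\zeta+\varepsilon\tfrac{R'}R\zeta-2\varepsilon\zeta'.$$

Integrating by parts and completing the square gives

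$$\begin{aligned}
\frac d{dt}\int\zeta^2S\,ds&=\int\Big((\zeta S')^2+b\,\zeta S'-\zeta^2(V+\varepsilon p)\Big)ds\\
&\ge-\int\Big(\frac{b^2}4+\zeta^2(V+\varepsilon p)\Big)ds\ge-\frac{\dot\gamma^2}4-V(\gamma)-O(r)-O_r(\varepsilon).
\end{aligned}$$

Integrate over $[0,T]$ and use Jensen's inequality $\frac\varepsilon2\log\int\zeta^2v^2\,ds\ge\int\zeta^2S\,ds$. Since $|u|=e^{-f/2\varepsilon}v$, we obtain

$$\varepsilon\log\|u(T)\|\ge-f(\gamma(T))/2-A(\gamma)-O(r)-O_r(\varepsilon).$$

Combine this with (4). Let $\varepsilon\to0$, and then $r\to0$. ∎

Fix any $s_1$ that is not a pole. Starting at $s_1$, move along a shortest arc to $\{V=E\}$ for the length element $\sqrt{V-E}\,|ds|$. Use speed $2\sqrt{V-E}$, and stop if that set is reached. Follow this motion for time $T$ and reverse time. The resulting path has $\gamma(T)=s_1$ and

$$\frac{\dot\gamma^2}4+V(\gamma)=E+|\dot\gamma|\sqrt{V(\gamma)-E}=E+\frac d{dt}d_A(\gamma).$$

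Hence $A(\gamma)=ET+d_A(s_1)-d_A(\gamma(0))$.

Near a pole, $R$ is comparable to the distance to the pole, so $d_A\to\infty$ there. Therefore $\Phi=\min(d_A,N)$ is admissible. Apply Lemma 4 and let $N\to\infty$:

$$\liminf\varepsilon\log\mathcal C(T,\varepsilon)\ge\inf_\omega W-W(s_1)-ET .$$

Optimizing over $s_1$ gives the bound for $\omega$.

### 4.3. Boundary observation

Use the same test solutions, and let $U$ be a neighbourhood of $\operatorname{supp}\vartheta$ in $M$. At each time, $u$ solves the Dirichlet problem $\varepsilon\Delta u+Xu+qu=u_t$. Caccioppoli's inequality, the local $H^2$ estimate for $\Delta$ and the trace theorem give

$$\|\vartheta\,\partial_\nu u\|_{H^{1/2}(\partial M)}\le C_U\,\varepsilon^{-2}\big(\|u\|_{L^2(U)}+\|u_t\|_{L^2(U)}\big).$$

The function $w_t$ solves the same equation as $w$, with datum $-Pw_0/\varepsilon$. This datum is supported in $\operatorname{supp}w_0$, has norm $O(1/\varepsilon)$, and has mode $k$ in the rotational setting. By Lemma 1(a), estimate (4) holds on $U$ for both $u$ and $u_t$, with an extra error $O(\varepsilon\log(1/\varepsilon))$.

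Since also $\|u(T)\|_{H_0^1}\gtrsim\|u(T)\|$, Proposition 2 and Lemma 4 hold for the boundary cost with $U$ in place of $\omega$. Shrink $U$ to $\operatorname{supp}\vartheta$ and conclude as in Sections 4.1 and 4.2. This completes the proof of Theorem C. ∎
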